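\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FID}{\operatorname{FID}}
\newcommand{\EE}{\mathcal{E}}

\title{The fractional idomatic number of planar triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fractional idomatic number $\FID(G)$ of a graph $G$ is the largest ratio $t/r$ such that $G$ has $t$ independent dominating sets, not necessarily distinct, covering each vertex at most $r$ times. Goddard and Henning asked whether every planar triangulation has three disjoint independent dominating sets. We settle the fractional form of their question: $\FID(G)\ge 3$ for every planar triangulation $G$. This raises the previous lower bound of $5/2$ to a value that is attained for every order $n\ge 6$. Equivalently, under any nonnegative weighting of the vertices, some maximal independent set carries at most one third of the total weight, as was known for constant weights. The proof counts Kempe chains to bound the probability that a random 4-coloring uses only two colors on a given neighborhood. The question on disjoint sets itself remains open.
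\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{independent dominating set} of a graph is an independent set that contains a neighbor of every vertex outside it, that is, a maximal independent set. Matheson and Tarjan~\cite{MT} proved that every planar triangulation has three disjoint dominating sets. Goddard and Henning~\cite[Question~1]{GH} asked whether three such sets can be chosen independent; four are not always possible (e.g.\ in the octahedron). A positive answer would give every $n$-vertex triangulation an independent dominating set of size at most $n/3$. Botler, Fernandes and Guti\'errez~\cite{BFG} conjectured this consequence and proved the bound $3n/8$. Francis, Illickan, Jose and Rajendraprasad~\cite{FIJR} then confirmed the conjecture.

This paper deals with the fractional form of the question, in which the sets may overlap in proportion to their number. We use two descriptions of it.

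\begin{definition}[\cite{GH}]
For a nonempty finite family $\mathcal F$ of independent dominating sets of $G$, with repetitions allowed, let $m(\mathcal F)$ be the largest number of members that contain a common vertex. The \emph{fractional idomatic number} of $G$ is $\FID(G):=\max_{\mathcal F}|\mathcal F|/m(\mathcal F)$.
\end{definition}

\begin{definition}
A random independent dominating set $D$ of $G$ has \emph{load at most $\lambda$} if $\Pr[x\in D]\le\lambda$ for every $x\in V(G)$.
\end{definition}

Minimizing the load is a linear program with rational data. Hence $\FID(G)\ge1/\lambda$ if and only if some random independent dominating set has load at most $\lambda$. In particular, the inequality $\FID(G)\ge3$ would follow from a positive answer to the question of Goddard and Henning, and it implies the theorem of Francis et al.

Goddard and Henning proved that $\FID(G)\ge2$ for planar graphs of minimum degree at least 2. For triangulations, the best earlier bound we know of is $5/2$. It comes from Borodin's acyclic 5-coloring theorem~\cite{Borodin}, since the five color classes extend to independent dominating sets covering each vertex at most twice (see \cite{GH,BFG}). If four colors are used instead, a vertex may be covered twice when its neighbors form a 2-colored cycle. To reach load $1/3$, this may happen only one third of the time, and a bound is needed at each individual vertex.

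Our starting point is the work of Lo, Seamone and Zhu~\cite{LSZ} on defective acyclic colorings. They accept the 2-colored cycles of a 4-coloring and count them, through the numbers of edges, vertices and components of the 2-colored subgraphs. In Section~\ref{sec:b} we make such a count around one vertex $x$. It shows that a uniformly random 4-coloring uses only two colors on the neighbors of $x$ with probability at most $1/2$, $1/3$ and $1/5$ when $x$ has degree $4$, $6$ and at least $8$, respectively. Only degree 4 exceeds what we can afford. In Section~\ref{sec:s} we replace vertices of degree 4 by diagonals, at random and in a correlated way, so that the excess passes to neighbors that can absorb it. In Section~\ref{sec:fid} we deduce that $\FID(G)\ge3$ for every planar triangulation, and that equality occurs for every order $n\ge6$. As an application, we extend the theorem of Francis et al.\ to arbitrary nonnegative vertex weights.

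Several other ingredients are borrowed. The completion of color classes to independent dominating sets comes from \cite{GH,BFG}, and the octahedral gadget used for sharpness appears in \cite{BFG}. Comparing colorings of a ring by Kempe changes goes back to Birkhoff and Lewis~\cite{BL}. Replacing a vertex of degree 4 by a diagonal is classical. It is one of the reductions in \cite{LSZ}, and to our recollection a partial coloring of a similar kind underlies \cite{FIJR}.

A \emph{triangulation} is a simple plane graph on at least three vertices whose faces are all bounded by triangles. Auxiliary plane graphs may have parallel edges, but no loops. We write $N_H(x)$ and $d_H(x)$ for the neighborhood and the degree of $x$ in $H$, and $[k]:=\{1,\dots,k\}$. A cycle with vertex set $N_H(x)$ is the \emph{link} of $x$ if it bounds the face of $H-x$ that contains $x$. Every vertex of a triangulation on at least four vertices has a link. A \emph{coloring}, or a \emph{partial coloring}, is always proper and takes its colors from $[4]$. An \emph{$ij$-chain} is a component of the subgraph induced by the colors $i$ and $j$, and \emph{switching} it exchanges these two colors on it. The only external result used in our proofs is the Four Color Theorem~\cite{AH,RSST}: every loopless plane graph has a coloring.

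\section{Upper bounds for $b(H,x)$}\label{sec:b}

We first bound the probability that a link is 2-colored, and then turn colorings into independent dominating sets.

\begin{definition}
Let $H$ be a plane graph and $x$ a vertex that has a link. Denote by $b(H,x)$ the probability that a coloring of $H$, chosen uniformly at random, uses only two colors on $N_H(x)$.
\end{definition}

The Four Color Theorem guarantees that this probability is defined. Clearly $b(H,x)=0$ if the link has odd length.

\begin{lemma}\label{lem:chains}
Let $x$ have a link $C$ of length $2k$ in $H$, and let $A,B$ be the two bipartition classes of $C$. Let $\varphi$ be a coloring of $H-x$ with $\varphi(A)\subseteq\{1,2\}$ and $\varphi(B)\subseteq\{3,4\}$. If $p$ is the number of $12$-chains meeting $A$ and $p'$ is the number of $34$-chains meeting $B$, then $p+p'\ge k+1$.
\end{lemma}

\begin{proof}
Let $F$ be the union of spanning trees of these $p+p'$ chains. The connected plane graph $C\cup F$ has $|V(F)|$ vertices and $|V(F)|-(p+p')+2k$ edges. By Euler's formula, it has $2k+1-(p+p')$ faces other than the one containing $x$.

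The boundary of each of these faces contains a cycle. As $F$ is a forest, this cycle uses an edge of $C$. The edges of $C$ are the only edges of $C\cup F$ that join a color in $\{1,2\}$ to a color in $\{3,4\}$, so the cycle uses at least two of them. Each edge of $C$ borders only one of the faces being counted. Therefore $2k+1-(p+p')\le k$.
\end{proof}

\begin{theorem}\label{thm:b}
Let $x$ have a link of length $2k\ge4$ in a plane graph $H$. Then $b(H,x)$ is at most $1/2$ if $k=2$, at most $1/3$ if $k=3$, and at most $1/5$ if $k\ge4$.
\end{theorem}

\begin{proof}
Let $C,A,B$ be as in Lemma~\ref{lem:chains}. Let $M_i$ be the number of colorings of $H-x$ that use exactly $i$ colors on $C$. Then
\[
b(H,x)=\frac{2M_2}{2M_2+M_3}.
\]
Put $g:=1$, $2$ or $4$ according as $k=2$, $k=3$ or $k\ge4$. It suffices to show that $M_3\ge2gM_2$.

For a 2-element set $X\subset[4]$, let $\Omega_X$ be the set of colorings $\varphi$ of $H-x$ with $\varphi(A)\subseteq X$ and $\varphi(B)\subseteq[4]\setminus X$. Divide $\Omega_X$ into classes according to the set $\varphi^{-1}(X)$. The members of a class arise from any one of them by switching an arbitrary set of its chains with colors $X$ or $[4]\setminus X$.

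Consider a class in which some member uses two colors on $C$, and let $p$ and $p'$ be the numbers of these chains that meet $A$ and $B$. In a uniformly random member of the class, $A$ and $B$ are monochromatic with probabilities $2^{1-p}$ and $2^{1-p'}$, independently. So the number of members using three colors on $C$ is
\[
(2^{p-1}-1)+(2^{p'-1}-1)
\]
times the number using two. By Lemma~\ref{lem:chains}, this factor is at least $g$. Thus in every class, the members using three colors on $C$ are at least $g$ times as many as those using two.

A coloring counted by $M_2$ belongs to $\Omega_X$ for exactly two sets $X$. A coloring counted by $M_3$ belongs to $\Omega_X$ for at most one set $X$, because whichever of $\varphi(A),\varphi(B)$ has two elements determines $X$. Summing over all $X$ and all classes gives $M_3\ge2gM_2$.
\end{proof}

Let $G$ be a triangulation on at least four vertices. A partial coloring $\varphi$ of $G$ is \emph{admissible} if every uncolored vertex has degree 4 and has all four colors on its link. A vertex is \emph{poor} if only two colors appear on its neighbors. For $j\in[4]$, let $U_j$ be the set of vertices that neither have color $j$ nor have a neighbor of color $j$.

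\begin{lemma}\label{lem:complete}
Let $\varphi$ be admissible. For $j\in[4]$, let $S_j$ be a maximal independent subset of $U_j$, and put $S:=S_1\cup\dots\cup S_4$. Then every vertex of $S$ is poor. Moreover, if $\varphi$ and the sets $S_j$ are chosen at random so that $\Pr[x\in S]\le\rho$ for all $x\in V(G)$, then $\FID(G)\ge4/(1+\rho)$.
\end{lemma}

\begin{proof}
At least two colors appear on the neighbors of any vertex $x$. This is clear if the link of $x$ is fully colored. If $x$ has an uncolored neighbor $z$, then the two vertices next to $x$ on the link of $z$ are neighbors of $x$ with different colors. An uncolored vertex lies in no $U_j$. Hence a vertex of $U_j$ is colored and poor, and it lies in no other $U_i$.

Each $D_j:=\varphi^{-1}(j)\cup S_j$ is an independent dominating set. A vertex of $S$ lies in two of these four sets, and any other vertex lies in at most one. Choosing $j$ uniformly at random gives load at most $(1+\rho)/4$.
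\end{proof}

Applying Lemma~\ref{lem:complete} to a uniformly random coloring of $G$, we obtain the following bounds from Theorem~\ref{thm:b}.

\begin{corollary}
Let $G$ be a triangulation on at least four vertices. Then $\FID(G)\ge8/3$. If no vertex has degree $4$, then $\FID(G)\ge3$. If no vertex has degree $4$ or $6$, then $\FID(G)\ge10/3$.
\end{corollary}

\section{Vertices of degree 4 and upper bounds for $s(H,x)$}\label{sec:s}

A \emph{bipyramid} is obtained by joining two nonadjacent vertices to all vertices of a cycle. Call a triangulation \emph{basic} if it has at least five vertices, is not a bipyramid, and has no face whose three vertices all have degree 4. Throughout this section $G$ is a basic triangulation, and $Q$ is its set of vertices of degree 4.

\begin{lemma}\label{lem:paths}
Every component of $G[Q]$ is a path $v_1\dots v_k$, for which there are four distinct vertices $u,w,v_0,v_{k+1}\notin Q$ such that $v_i$ has the link $u\,v_{i-1}\,w\,v_{i+1}$ for each $i\in[k]$.
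\end{lemma}

\begin{proof}
On the link of a vertex of $Q$, no two consecutive vertices belong to $Q$. Thus each component of $G[Q]$ is a path or a cycle. The statement is clear for a component with one vertex.

In a larger component, take an edge $vv'$, and let $u,w\notin Q$ be the third vertices of the two faces on it. The link of $v$ has the form $u\,v'\,w\,y$. If $y\in Q$, then the two faces on $vy$ also have third vertices $u$ and $w$. So one pair $u,w$ serves all edges of the component, and the links have the stated form. If the component is a cycle, or a path with $v_0=v_{k+1}$, then the faces $uv_iv_{i+1}$ and $wv_iv_{i+1}$ cover the sphere and $G$ is a bipyramid. Otherwise $v_0$ and $v_{k+1}$ are distinct, and they lie outside $Q$.
\end{proof}

From now on, a \emph{component} is a component of $G[Q]$. It is \emph{trivial} if $k=1$.

\begin{definition}
The \emph{frame} of a component $P$ is the cycle $u\,v_0\,w\,v_{k+1}$. If $P$ is trivial, all four vertices of the frame are \emph{poles} of $P$. Otherwise the poles are $u$ and $w$, and we fix a direction of $P$ and call $v_0$ its \emph{head}. For a pole $x$ of $P$, denote by $x^P$ the vertex opposite to $x$ on the frame.

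To \emph{replace} $P$ is to delete its vertices and to join two opposite poles by a new edge, called a \emph{diagonal}, inside the resulting quadrilateral face. A \emph{reduction} of $G$ is a plane graph obtained by replacing some components, possibly none. A vertex outside $Q$ is \emph{spared} by a reduction if it is incident with no diagonal.
\end{definition}

We always label the frame of a replaced component so that its diagonal is $uw$. A vertex outside $Q$ that is not a pole of any component is spared by every reduction.

Given a reduction $H$, we choose $\varphi$ and $S_1,\dots,S_4$ in three steps.
\begin{enumerate}
\item Choose a coloring $\varphi$ of $H$ uniformly at random.
\item In each replaced component, color $v_1,\dots,v_k$ in this order, giving $v_i$ the unique color missing from $u,w,v_{i-1}$. If this would give $v_k$ the color of $v_{k+1}$, leave $v_k$ uncolored. The result is an admissible partial coloring of $G$.
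\item For $j\in[4]$, the graph $G[U_j\cap Q]$ is a disjoint union of paths. From a path with one vertex, take that vertex. From a longer path, take one of its two bipartition classes, each with probability $1/2$. Extend the chosen vertices, by any fixed rule, to a maximal independent subset $S_j$ of $U_j$. The extension adds no vertex of $Q$.
\end{enumerate}
Denote by $s(H,x)$ the probability that $x\in S=S_1\cup\dots\cup S_4$.

\begin{lemma}\label{lem:four}
Let $x$ belong to a component $P$, and let $H$ be a reduction. If $P$ is replaced in $H$, then $s(H,x)=0$. Otherwise $s(H,x)\le1/2$, and $s(H,x)\le3/8$ if $P$ is nontrivial.
\end{lemma}

\begin{proof}
If $P$ is replaced, then $v_i$ has three colors on its neighbors $u,w,v_{i-1}$, so it is not poor. Otherwise $x$ has the same link in $H$ as in $G$, and it is poor with probability $b(H,x)\le1/2$.

Suppose that $P$ is nontrivial and not replaced. By symmetry, let $x=v_i$ with $i<k$. When $x$ is poor, $u$ and $w$ share one color, $v_{i-1}$ and $v_{i+1}$ share another, and two colors are available for $x$. One of these is the color of $v_{i+2}$. Recoloring $x$ therefore pairs up the colorings in which $x$ is poor, and $v_{i+1}$ is poor in exactly one coloring of each pair. If both $x$ and $v_{i+1}$ are poor, they lie in the same set $U_j$, where $j$ is the color missing from the triangle $uv_iv_{i+1}$. Step~3 then chooses $x$ with probability $1/2$. Hence $s(H,x)\le\frac34\,b(H,x)\le\frac38$.
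\end{proof}

For a pole $x$, let $\EE(x)$ be the set of colorings $\varphi$ of $G$ such that $x$ is poor and $\varphi(x^P)\ne\varphi(x)$ for every component $P$ with pole $x$. Let $q(x)$ be the proportion of colorings of $G$ that lie in $\EE(x)$.

\begin{lemma}\label{lem:spared}
Let $x\notin Q$ have even degree in $G$, and let $H$ be a reduction that spares $x$.
\begin{enumerate}
\item[\rm(a)] We have $s(H,x)\le1/3$, and $s(H,x)=0$ if $d_H(x)$ is odd.
\item[\rm(b)] If $x$ is a pole, then $s(H,x)\le1/4$ and $s(G,x)\le q(x)\le b(G,x)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $x$ is spared, it is the vertex $v_0$ or $v_{k+1}$ of every replaced component adjacent to it. So $x$ has a link in $H$, obtained from its link in $G$ by bypassing each deleted vertex with a diagonal. No two deleted vertices are consecutive on this link, whence $d_H(x)\ge d_G(x)/2\ge3$. If $x\in S$, then $N_H(x)$ is 2-colored. This has probability $b(H,x)$, which is zero when $d_H(x)$ is odd. The colorings of $H$ in which $N_H(x)$ is 2-colored are paired up by recoloring $x$.

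Suppose first that $x$ is adjacent to a replaced component. The ends $u,w$ of its diagonal carry the two colors of $N_H(x)$. Step~2 colors the whole component exactly when $\varphi(v_0)=\varphi(v_{k+1})$ for odd $k$, and exactly when $\varphi(v_0)\ne\varphi(v_{k+1})$ for even $k$. Both $v_0$ and $v_{k+1}$ avoid the colors of $u$ and $w$, so this happens in one coloring of each pair. In that coloring $x$ has a third color on its neighbor in the component. Thus $s(H,x)\le b(H,x)/2\le1/4$.

Suppose now that no neighbor of $x$ is deleted. Then $d_H(x)\ge6$ and $s(H,x)\le b(H,x)\le1/3$. Let $x$ be a pole of $P$, labeled so that $x=u$ and $x^P=w$, and assume that $x$ is poor. The vertex $w$ is adjacent to $v_0$ and $v_1$, which carry the two colors of $N_H(x)$. Hence $\varphi(w)=\varphi(x)$ in exactly one coloring of each pair. In that coloring every $v_i$ with $i\in[k]$ is poor, since the neighbors $v_{i-1}$ and $v_{i+1}$ of $x$ have the same color. So $x$ and all vertices of $P$ lie in the same set $U_j$. Step~3 puts a vertex of $P$ into $S_j$, and therefore $x\notin S$. This gives $s(H,x)\le b(H,x)/2\le1/6$. For $H=G$, the same argument applies to every component with pole $x$ and gives $s(G,x)\le q(x)\le b(G,x)/2$.
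\end{proof}

A pole that is not spared may be poor in every coloring. We therefore choose the diagonals so that each pole is spared with probability at least $1/4$, however many components it meets.

\begin{definition}
Let $\psi$ be a coloring of $G$. The reduction $H_\psi$ is obtained as follows.
\begin{itemize}
\item Replace every trivial component, using the diagonal that avoids the vertices of smallest color on its frame. (These form a single vertex or an opposite pair.)
\item Replace a nontrivial component if and only if its head has a smaller color than both poles.
\end{itemize}
The \emph{rivals} of a pole $x$ are the two neighbors of $x$ on the frame of each trivial component with pole $x$, together with the head of each nontrivial component with pole $x$.
\end{definition}

Rivals of $x$ are neighbors of $x$ and lie outside $Q$. From now on $\psi$ is a uniformly random coloring of $G$. For a pole $x$, let $\sigma(x)$ be the probability that $H_\psi$ spares $x$. For $i\in[2]$, let $m_i(x)$ be the probability that $\psi$ uses at most $i$ colors on the rivals of $x$.

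\begin{lemma}\label{lem:rivals}
Each nontrivial component is replaced in $H_\psi$ with probability at least $1/3$. Each pole $x$ satisfies
\[
\sigma(x)\ge\frac14+\frac{m_2(x)}{12}+\frac{m_1(x)}{6}.
\]
\end{lemma}

\begin{proof}
The distribution of $\psi$ is invariant under permutations of the colors. So, given the partition into color classes, a vertex has a smaller color than all members of a set of its neighbors with probability $1/(c+1)$, where $c$ is the number of colors on that set. The first statement follows. For the second, observe that $x$ is spared whenever its color is smaller than the colors of all its rivals. These carry one, two or three colors.
\end{proof}

The next theorem combines $G$ and $H_\psi$ in the proportion $2:1$.

\begin{theorem}\label{thm:s}
Every vertex $x$ of a basic triangulation $G$ satisfies
\[
2\,s(G,x)+\mathbb E_\psi\,s(H_\psi,x)\le1 .
\]
\end{theorem}

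\begin{proof}
Let $x\in Q$. By Lemmas~\ref{lem:four} and~\ref{lem:rivals}, the left-hand side is at most $2\cdot\frac12+0=1$ if the component of $x$ is trivial, and at most $2\cdot\frac38+\frac23\cdot\frac38=1$ otherwise. If $x$ has odd degree, then $s(G,x)=0$. If $x\notin Q$ has even degree and is not a pole, then Lemma~\ref{lem:spared}(a) applies to every reduction.

It remains to treat a pole $x$ of even degree. We drop the argument $x$ from $\EE,q,\sigma,m_1,m_2$, and write $b:=b(G,x)$. By Lemma~\ref{lem:spared}(b), the left-hand side is at most $2q+(1-\sigma)+\sigma/4$. It is therefore enough to prove
\begin{equation}\label{eq:goal}
2q\le\tfrac34\,\sigma .
\end{equation}
If $s(H_\psi,x)=0$ whenever $x$ is spared, then $2q\le\sigma$ is enough.

\smallskip
{\bf Case 1:} $d_G(x)\ge8$.

Here $2q\le b\le1/5$. When $x$ is poor, its rivals carry at most two colors, so $m_2\ge b$. Lemma~\ref{lem:rivals} gives $\frac34\sigma\ge\frac3{16}+\frac b{16}\ge b\ge2q$.

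\smallskip
{\bf Case 2:} $d_G(x)=6$.

Here $q\le b/2\le1/6$. Let $x_1\dots x_6$ be the link of $x$. For $\varphi\in\EE$, denote by $\alpha$ the color of $x_1,x_3,x_5$, by $\beta$ the color of $x_2,x_4,x_6$, by $\gamma$ the color of $x$, and by $\delta$ the fourth color. For each component $P$ with pole $x$, the vertex $x^P$ is adjacent to vertices of colors $\alpha$ and $\beta$. So it has color $\delta$.

Let $x$ be a pole of $t_1$ trivial and $t_2$ nontrivial components. These occupy pairwise nonadjacent segments of the link, so $2t_1+3t_2\le6$. Let $W$ consist of some of the trivial components, together with two consecutive vertices from each of some of the nontrivial ones. A \emph{$W$-variant} of $\varphi\in\EE$ is a coloring obtained by giving $x$ the color $\delta$ and then coloring $W$ anew in any proper way. There are two choices for each trivial component in $W$. There are three choices for each pair in $W$, since it is the interior of a path on four vertices whose ends have different colors and on which the color $\delta$ is forbidden.

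A variant does not lie in $\EE$, and it agrees with $\varphi$ on the rivals. In each use below, $N_G(x)\setminus W$ contains a vertex of odd index and a vertex of even index. Hence a $W$-variant determines $\alpha,\beta,\delta$, and with them $\varphi$. So different members of $\EE$ have different $W$-variants. We go through the possible values of $(t_1,t_2)$.

\begin{itemize}
\item $(t_1,t_2)=(0,1)$. There is only one rival, so $\sigma\ge1/2$ and $\frac34\sigma\ge\frac38\ge2q$.

\item $(t_1,t_2)=(0,2)$. Both components have two vertices; let $W$ be their union. Each member of $\EE$ has nine variants, so $q\le1/10$. There are at most two rivals, so $\sigma\ge1/3$ and \eqref{eq:goal} holds.

\item $(t_1,t_2)=(1,1)$. The link has no room for a vertex of a third component. If $x$ is spared by $H_\psi$, then the trivial component is replaced and the other one is not. Then $x$ has degree 5 in $H_\psi$, and $s(H_\psi,x)=0$ by Lemma~\ref{lem:spared}(a). Let $W$ consist of the trivial component and a pair from the other. Each member of $\EE$ has six variants, so $m_2\ge7q$. As $q\le1/6$, we get $\sigma\ge\frac14+\frac{7q}{12}\ge2q$, which suffices.

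\item $(t_1,t_2)=(1,0)$. Let $P=\{x_1\}$ be the component. The rivals are $x_2$ and $x_6$, so $m_2=1$. They have the same color in $\varphi\in\EE$ and in its two $\{x_1\}$-variants. We find a fourth coloring with this property, taking chains in $G-x$.

The path $x_2\,x^P x_6$ lies in one $\beta\delta$-chain. If $x_4$ is not in this chain, switch the $\beta\delta$-chain of $x_4$. Otherwise a $\beta\delta$-path from $x_2$ to $x_4$, closed through $x$, separates $x_3$ from $x_1$ and $x_5$. In that case switch the $\alpha\gamma$-chain of $x_3$ and give $x$ the color $\delta$. The vertices $x_2,\dots,x_6$ are now colored
\[
(\beta,\alpha,\delta,\alpha,\beta)\quad\text{or}\quad(\beta,\gamma,\beta,\alpha,\beta).
\]
Three colors occur, so the new coloring is neither a member of $\EE$ nor a variant. The colors on $x_2,\dots,x_6$ show which chain was switched, so the new coloring determines $\varphi$. Hence $m_1\ge4q$. As $q\le1/6$, we get $\frac34\sigma\ge\frac34\left(\frac13+\frac{2q}{3}\right)=\frac14+\frac q2\ge2q$.

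\item $t_1\ge2$, and two of the trivial components are at distance 2 on the link. Then $t_2=0$. We may take these components to be $\{x_1\}$ and $\{x_3\}$, so the rivals are $x_2,x_4,x_6$. Each member of $\EE$ has four $\{x_1,x_3\}$-variants, so $m_2\ge m_1\ge5q$. As $q\le1/6$, we get $\frac34\sigma\ge\frac3{16}+\frac{15q}{16}\ge2q$.

\item $t_1=2$, and the two trivial components are opposite on the link. Let them be $\{x_1\}$ and $\{x_4\}$. Let $w_1$ and $w_4$ be the vertices opposite to $x$ on their frames; possibly $w_1=w_4$. The four $\{x_1,x_4\}$-variants give $m_2\ge5q$. We associate four further colorings with each $\varphi\in\EE$, taking chains in $G-\{x,x_1,x_4\}$. In $\varphi$ and in its variants, the sequence $(w_1,x_2,x_3,w_4,x_5,x_6)$ has the pattern $(\delta,\beta,\alpha,\delta,\alpha,\beta)$.

If $x_2$ and $x_6$ lie in different $\beta\gamma$-chains, switch that of $x_6$. Otherwise a $\beta\gamma$-path from $x_2$ to $x_6$, closed through $x_1$, separates $w_1$ from $x$ and $x_3$. In that case switch the $\alpha\delta$-chain of $w_1$, which misses $x_3$ and hence also $w_4$ and $x_5$. The pattern becomes
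\[
(\delta,\beta,\alpha,\delta,\alpha,\gamma)\quad\text{or}\quad(\alpha,\beta,\alpha,\delta,\alpha,\beta).
\]
Now give $x$ the color $\delta$. One color is available for $x_1$ and two are available for $x_4$, which yields two colorings of $G$. Exchanging the roles of $x_1$ and $x_4$ yields two more, with the pattern
\[
(\delta,\beta,\alpha,\delta,\gamma,\beta)\quad\text{or}\quad(\delta,\beta,\alpha,\beta,\alpha,\beta).
\]
None of the new colorings lies in $\EE$, because $x$ shares its color with $w_1$ or $w_4$. In each of them, and in each variant, the colors $\alpha,\beta,\delta$ are those of $x_3,x_2,x$. The pattern then shows which chain, if any, was switched. So all these colorings are distinct and each determines $\varphi$. Hence $(1+4+4)q\le1$, and $\frac34\sigma\ge\frac3{16}+\frac{5q}{16}\ge2q$.
\end{itemize}
These are all the possibilities allowed by $2t_1+3t_2\le6$.
\end{proof}

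\section{Lower bounds for $\FID(G)$}\label{sec:fid}

We now pass from basic triangulations to all triangulations.

Suppose that a triangulation $G$ has a face $a'b'c'$ whose vertices all have degree 4. Let $a$, $b$ and $c$ be the third vertices of the other faces on $b'c'$, $c'a'$ and $a'b'$, respectively. The link of $a'$ is $b'c'bc$, and symmetrically for $b'$ and $c'$. So the six vertices are distinct and induce an octahedron, whose nonadjacent pairs are $aa'$, $bb'$ and $cc'$. Moreover, $G-\{a',b',c'\}$ is a triangulation in which $abc$ bounds a face. We call $a'b'c'$ an \emph{octahedral face} of $G$.

\begin{theorem}\label{thm:main}
Every planar triangulation $G$ satisfies $\FID(G)\ge3$.
\end{theorem}

\begin{proof}
We use induction on the number of vertices. If $G$ is $K_3$ or $K_4$, three singletons are disjoint independent dominating sets. If $G$ is a bipyramid over a cycle $c_1\dots c_\ell$, three such sets are formed by the two vertices off the cycle, by the vertices of odd index among $c_1,\dots,c_{2\lfloor\ell/2\rfloor}$, and by those of even index.

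Suppose that $G$ has an octahedral face $a'b'c'$. By induction, $G-\{a',b',c'\}$ has a random independent dominating set $D$ of load at most $1/3$. It contains at most one of $a,b,c$. Let $p_a,p_b,p_c$ be the probabilities that it contains $a,b,c$, and put $p_0:=1-p_a-p_b-p_c$. If $D$ contains $y\in\{a,b,c\}$, add $y'$ to it. If $D$ contains none of them, add exactly one of $a',b',c'$, choosing $y'$ with conditional probability $(\frac13-p_y)/p_0$. The result is an independent dominating set of $G$ that contains each of $a',b',c'$ with probability exactly $1/3$.

In the remaining case $G$ is basic. With probability $2/3$ put $H:=G$, and with probability $1/3$ put $H:=H_\psi$ for a uniformly random coloring $\psi$ of $G$. Then carry out the three steps of Section~\ref{sec:s} on $H$, with fresh randomness. By Theorem~\ref{thm:s}, every vertex lies in $S$ with probability at most $1/3$. Lemma~\ref{lem:complete} gives $\FID(G)\ge4/(1+\frac13)=3$.
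\end{proof}

Taking the expected weight of a random independent dominating set of load at most $1/3$ gives the following statement. By the minimax theorem, it is equivalent to Theorem~\ref{thm:main}. The case of constant weights is the theorem of Francis et al.~\cite{FIJR}.

\begin{corollary}
Let $G$ be a planar triangulation with nonnegative vertex weights. Then $G$ has an independent dominating set whose weight is at most one third of the total weight.
\end{corollary}

\begin{theorem}
Every triangulation $G$ with an octahedral face satisfies $\FID(G)=3$. In particular, for every $n\ge6$, the minimum of $\FID(G)$ over all planar triangulations $G$ on $n$ vertices is $3$.
\end{theorem}

\begin{proof}
Let $a'b'c'$ be an octahedral face. A dominating set that avoids $a',b',c'$ must meet each of $\{b,c\}$, $\{c,a\}$ and $\{a,b\}$. It then contains two vertices of the triangle $abc$ and is not independent. So every independent dominating set meets $\{a',b',c'\}$, and no load smaller than $1/3$ is possible. Together with Theorem~\ref{thm:main}, this gives $\FID(G)=3$. An octahedral face can be inserted into any face of any triangulation on $n-3$ vertices.
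\end{proof}

Theorem~\ref{thm:main} does not provide three disjoint sets, and we leave the original question of Goddard and Henning open. It shows that a counterexample cannot be certified by any weighting of the vertices. A positive answer, on the other hand, would contain the Four Color Theorem. To see this, insert a vertex of degree 3 into every face of a triangulation $G$, and take three disjoint independent dominating sets of the new graph. Each set meets the closed neighborhood of each new vertex, so every face of $G$ has at most one vertex outside the three sets. The vertices of $G$ outside them therefore form a fourth color class.

\end{document}
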